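\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Learning of Phase States with Adaptive Single-Copy Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phase states, whose amplitudes are the signs of a polynomial of degree $d$ in $n$ binary variables, are a standard test case in quantum learning theory. Learning one takes $\Theta(n^{d-1})$ copies when the copies can be measured jointly, and $\Theta(n^d)$ copies when they are measured one at a time according to a plan fixed in advance. For $d=2$, it was recently found that this gap disappears if each measurement may depend on earlier outcomes. We prove that the quadratic case is an exception. For every fixed $d\ge3$, adaptive single-copy learning takes $\Theta(n^d)$ copies. This many are needed even to produce a state of fidelity $2^{-(1-\zeta)n}$, for any fixed $\zeta>0$. The best previous lower bound was $\Omega(n^{d-1})$.
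\end{abstract}

\section{Introduction}

This paper concerns a basic problem of quantum statistics: identifying an unknown state from copies of it. The problem arises in the calibration of quantum devices, in the verification of quantum computations, and in the design of algorithms; see \cite{AA} for a survey. An arbitrary state of $n$ qubits can only be learned from exponentially many copies, so attention has turned to structured classes. For such classes, the number of copies may depend strongly on the measurements available. A joint measurement requires several copies to be stored coherently, which is expensive. Adjusting the next measurement in view of past outcomes requires only classical control. It is therefore important to know when the second resource can replace the first.

We study this question for polynomial phase states. These include graph states and hypergraph states \cite{RHBM}, and they underlie the commuting circuits proposed for demonstrations of quantum advantage \cite{BMS}. In degree two, adaptivity is known to replace joint measurements at the cost of a constant factor \cite{BEGMS}. We show that it fails to do so in every higher degree.

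\subsection{Model}

Let $V=\F^n$ and $N=2^n$. Let $\PP$ be the space of polynomial functions $V\to\F$ of degree at most $d$, taken modulo constants. The \emph{phase state} of $f\in\PP$ is the unit vector $\psi_f\in\mathbb{C}^V$, defined up to sign, with entries
\[
\psi_f(x)=N^{-1/2}(-1)^{f(x)} .
\]
The learner receives $T$ copies of $\psi_f$ and has to determine $f$. Three cases should be distinguished:
\begin{itemize}
\item \textbf{$d=1$}: the states are orthogonal, and one copy suffices.
\item \textbf{$d=2$}: the states are graph states up to single-qubit $Z$ gates, and in particular stabilizer states.
\item \textbf{$d\ge3$}: the states are hypergraph states, and most of them are not stabilizer states.
\end{itemize}
Throughout, $d$ is fixed and $n$ tends to infinity.

\subsection{Adaptive vs.\ Non-Adaptive Measurements and Learning}

A \emph{measurement} is a finite family $(M_z)$ of positive semidefinite matrices with sum $I$. Applied to $\psi$, it returns $z$ with probability $\langle\psi,M_z\psi\rangle$. Measurements with continuous outcomes are mixtures of finite ones \cite{CDS}, so nothing is lost by finiteness.

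A \emph{single-copy procedure} measures one fresh copy in each of $T$ rounds and keeps only the outcome. We write $\tau_t=(z_1,\dots,z_t)$ for the transcript after $t$ rounds. The procedure is \emph{adaptive} if the measurement in round $t+1$ may depend on $\tau_t$, and \emph{non-adaptive} otherwise. A measurement may act jointly on all $n$ qubits of its copy, and computation is unrestricted. At the end, the procedure outputs a density matrix $\hat\rho$ that depends on $\tau_T$. Its \emph{fidelity} is $\langle\psi_f,\hat\rho\,\psi_f\rangle$. The \emph{sample complexity} of a class of procedures is the least $T$ with which one of them identifies every $f$ with probability at least $2/3$.

For the lower bound we draw $f$ from the uniform distribution $\pi$ on $\PP$. We may then fix the internal randomness of the procedure. By refining outcomes, we may also assume that $M_z=\varphi_z\varphi_z^*$ for nonzero vectors $\varphi_z$.

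\subsection{Non-Adaptive and Joint Measurements}

Arunachalam, Bravyi, Dutt and Yoder \cite{ABDY} determined the sample complexity in two models, for every fixed $d\ge2$. With a joint measurement on all copies it is $\Theta(n^{d-1})$, the lower bound being Holevo's. With non-adaptive single-copy measurements it is $\Theta(n^d)$. Their single-copy procedure learns each of the $n$ partial derivatives of $f$ from $O(n^{d-1})$ copies, by measuring one qubit in the $X$ basis and the others in the $Z$ basis.

Their lower bound rests on a second-moment computation, which shows that a fixed measurement gives $O(1)$ bits of information about a uniformly random $f$. This does not control a measurement chosen after some data have been seen, because $f$ is then no longer uniform. The difficulty is real. Bittel, Eisert, Gong, Mele and Schatzki \cite{BEGMS} showed that $O(n)$ adaptive single-copy measurements suffice to learn any stabilizer state, which matches Bell sampling \cite{Mon}. Thus the bound $\Omega(n^d)$ is false for adaptive procedures when $d=2$. For $d\ge3$, to our knowledge, the adaptive sample complexity was only known to lie between $\Omega(n^{d-1})$ and $O(n^d)$.

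\subsection{Related Work}

Lower bounds against adaptive single-copy procedures are often proved by showing that the transcript resembles that of the maximally mixed state \cite{CCHL}. Arunachalam and Schatzki \cite{AS} use this method to obtain a linear lower bound for stabilizer testing, while their lower bound for learning is non-adaptive. In our problem the resemblance ends after $O(n^{d-1})$ copies, since a derivative of $f$ can then be learned and checked. Other closely related problems are the testing of phase states \cite{AAGW}, the learning of sparse graph states with local measurements \cite{DF}, and adaptive tomography of unstructured states, which was analyzed through the posterior distribution in \cite{CHLLS}.

A second line of work concerns random polynomials. Ben-Eliezer, Hod and Lovett \cite{BHL} showed that the bias of a random polynomial of degree $d$ is exponentially small except with probability $2^{-\Omega(n^d)}$; see \cite{AGMR} for general sources. Such results rely on rank bounds for evaluation vectors \cite{KS}. We need estimates of the same kind for sums over pairs and quadruples of points, with nearly square-root cancellation, and we prove them from scratch.

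Finally, we borrow three general techniques. Our oracle adapts the density-restoring partitions of communication complexity \cite{GLMWZ,GPW}, with subspaces of directions in place of sets of coordinates. Proposition~\ref{prop:cover} is a soft-covering estimate in the spirit of Wyner \cite{Wyn}. Proposition~\ref{prop:regular} uses the counting argument behind Barron's no-hypercompression inequality \cite{Bar}.

\subsection{Results and Contributions}

Our main result is that adaptive single-copy learning requires $\Omega(n^d)$ copies for every fixed $d\ge3$. Hence adaptivity gains at most a constant factor, and joint measurements keep their advantage of order $n$. The bound persists when the procedure is only asked for fidelity $2^{-(1-\zeta)n}$, whereas the output $I/N$ attains $2^{-n}$ with no data. Table~\ref{tbl} gives the resulting picture.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
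 & $d=2$ & $d\ge3$\\ \hline
joint measurements & $\Theta(n)$ \cite{Mon} & $\Theta(n^{d-1})$ \cite{ABDY}\\
single-copy, non-adaptive & $\Theta(n^2)$ \cite{ABDY} & $\Theta(n^d)$ \cite{ABDY}\\
single-copy, adaptive & $\Theta(n)$ \cite{BEGMS} & $\Theta(n^d)$ (Corollary~\ref{cor:main})
\end{tabular}
\caption{Sample complexity of learning phase states of degree $d$.}
\label{tbl}
\end{table}

Section~\ref{sec:lb} derives the lower bound from two facts. The first is that a measurement gives at most two bits unless some first or second derivative of $f$ is predictable. The second is that second derivatives cannot become predictable much faster than first derivatives do; it is proved in Section~\ref{sec:second}. Section~\ref{sec:disc} lists open questions, and Section~\ref{sec:proofs} contains the moment estimates behind the first fact.

\subsection{Notation}

Logarithms and entropies are in base two. The Hilbert--Schmidt norm is $\|\cdot\|_{\rm HS}$. We write $D_af(x)=f(x+a)+f(x)$. For a subspace $B\subseteq V$, let $H_B=\{g\in\PP: D_ag=0\text{ for all }a\in B\}$, and let $f_B$ be the coset $f+H_B$. Knowing $f_B$ is the same as knowing $D_af$ for all $a\in B$. All statements are for $n$ sufficiently large, and all $o(1)$ terms are uniform over procedures.

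\section{Lower bounds}\label{sec:lb}

From now on $d\ge3$. For a subspace $B$, define the density matrix
\[
\rho_{f,B}(x,y)=N^{-1}(-1)^{f(x)+f(y)}\,\one_{x+y\in B}.
\]
It depends only on $f_B$. It equals $|B|/N$ times a projector, and it interpolates between $\rho_{f,\{0\}}=I/N$ and $\rho_{f,V}=\psi_f\psi_f^*$.

Conditioning on $f_B$ leaves a problem of the same form on $V/B$. Indeed, fix $f_0\in f_B$ and write $f=f_0+g$, where $g$ is a polynomial of degree at most $d$ on $V/B$. Let $U:\mathbb{C}^{V/B}\to\mathbb{C}^V$ be the isometry $(U\xi)(x)=|B|^{-1/2}(-1)^{f_0(x)}\xi(x+B)$. Then
\begin{equation}\label{eq:quot}
\rho_{f,B'}=U\rho_{g,B'/B}\,U^*\qquad\text{for all }B'\supseteq B,
\end{equation}
and the nonzero vectors $U^*\varphi_z$ form a measurement on $\mathbb{C}^{V/B}$. We refer to this as \emph{passing to the quotient}. It shows in particular that $\rho_{f,V}\preceq N\rho_{f,B}$.

We call a distribution $\mu$ on $\PP$ \emph{$\delta$-dense} if, for all subspaces $B$ and all cosets $\beta$,
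\[
\mu(f_B=\beta)\le 2^{\delta n^{d-1}\dim B}\,\pi(f_B=\beta).
\]
We call it \emph{$\eta$-flat} if, for all linearly independent $u,v$ and all functions $\omega$,
\[
\mu(D_uD_vf=\omega)\le 2^{\eta n^{d-2}}\,\pi(D_uD_vf=\omega).
\]
For $k\in\{2,4\}$ and $x\in V^k$, put $\chi_x(f)=(-1)^{f(x_1)+\dots+f(x_k)}$. For real coefficients $c=(c_x)$ supported on tuples with distinct entries, put $F_c=\sum_xc_x\chi_x$. The next two propositions are proved in Section~\ref{sec:proofs}.

\begin{prop}[Moment bounds]\label{prop:moment}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is $\delta>0$ such that, for every $\delta$-dense $\mu$ and $k=2$, we have $\|F_c\|_{L^4(\mu)}\le N^{\varepsilon}\|c\|_2$.
\item[(ii)] There is $\eta\in(0,1/2]$ such that, for every $\eta$-dense and $\eta$-flat $\mu$ and $k\in\{2,4\}$, we have $\|F_c\|_{L^4(\mu)}\le N^{2/5}\|c\|_2$.
\end{enumerate}
\end{prop}

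\begin{prop}[Effect of one measurement]\label{prop:one}
Let $\varepsilon\le1/8$, and let $\delta,\eta$ be as above. Let $(\varphi_z)$ be a measurement and $p_z=\|\varphi_z\|^2/N$.
\begin{enumerate}
\item[(i)] If $\mu$ is $\delta$-dense and $B$ is a subspace, then $\Lambda_z=\E_\mu\langle\varphi_z,\rho_{f,B}\,\varphi_z\rangle/p_z$ satisfies
\[
\Lambda_z\le\min(2^{\dim B},2N^\varepsilon),\qquad
\sum_{z:\ \Lambda_z>1+N^{-1/8}}p_z\le N^{-1/2}.
\]
\item[(ii)] If $\mu$ is $\eta$-dense and $\eta$-flat, then the mutual information between $f\sim\mu$ and the outcome of the measurement on $\psi_f$ is at most $2$.
\end{enumerate}
\end{prop}

The posterior of an adaptive procedure need not stay dense or flat. We restore both properties with an oracle, which exists only in the analysis. Fix $\zeta\in(0,1)$, take $\eta$ from Proposition~\ref{prop:moment}(ii), and set
\[
\eta_0=2^{2-d}\eta,\qquad \alpha=\eta_0/40,\qquad \varepsilon=\min(\eta_0/4000,\ \zeta/3).
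\]
Take $\delta\le\min(\eta,\zeta)$ for which Proposition~\ref{prop:moment}(i) holds with this $\varepsilon$, and set
\[
\gamma=2^{-d}\delta/1000,\qquad b=\lfloor\gamma n\rfloor,\qquad
\lambda=\tfrac14\delta\,(n/2)^{d-1},\qquad \kappa=\eta\,(n/2)^{d-2}=\eta_0n^{d-2}.
\]

The oracle maintains a subspace $B$, initially $\{0\}$, such that $f_B$ has been disclosed. Let $\mu$ be the law of $f$ given the transcript and all disclosures so far. At each time $t=0,\dots,T$, the following rules are applied, with $\mu$ updated after every answer, until neither applies.
\begin{itemize}
\item \textbf{Rule 1.} Suppose that $\mu(f_{B'}=\beta)>2^{\lambda\dim(B'/B)}\pi(f_{B'}=\beta\mid f_B)$ for some $B'\supsetneq B$ and some $\beta$. Ask whether $f_{B'}=\beta$. If so, replace $B$ by $B'$.
\item \textbf{Rule 2.} Suppose that Rule 1 does not apply, and that $\mu(G)>2^\kappa\pi(G\mid f_B)$ for some event $G=\{D_uD_vf=\omega\}$ with $u,v$ independent modulo $B$. Ask whether $f\in G$. If so, disclose $D_uf$ and replace $B$ by $B+\langle u\rangle$.
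\end{itemize}
Ties are broken in a fixed order. The oracle \emph{aborts} as soon as $\dim B>b$. A negative answer shrinks the support of $\mu$ and a positive answer enlarges $B$, so only finitely many questions are asked. The procedure does not see the answers.

Suppose that the oracle has not aborted and that neither rule applies. Since $\dim(V/B)\ge n/2$, the posterior on the quotient is then $\delta$-dense, hence $\eta$-dense, and it is $\eta$-flat. Let $b_1$ and $b_2$ be the total dimensions added by Rule 1 and by Rule 2, including the step that causes an abort. The following is proved in Section~\ref{sec:second}.

\begin{prop}\label{prop:second}
If $T\le n^d$, then $\P(b_2\ge b/2\text{ and }b_1\le\alpha b)=o(1)$.
\end{prop}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
For every $d\ge3$ and $\zeta\in(0,1)$ there is a constant $C$ such that, for $f\sim\pi$, every adaptive single-copy procedure using $T$ copies satisfies
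\[
\P\Big(\langle\psi_f,\hat\rho\,\psi_f\rangle\ge2^{-(1-\zeta)n}\Big)\le\frac{CT}{n^d}+o(1).
\]
\end{thm}

\begin{proof}
We may assume $T\le n^d$. Consider the entropy deficit
\[
\Psi=\log|H_B|-H(\mu).
\]
It is nonnegative and starts at zero. By Proposition~\ref{prop:one}(ii) on the quotient, each measurement made before an abort increases $\Psi$ by at most $2$ in conditional expectation.

Now consider a question whose event has probability $p$ under $\mu$ and $q$ under $\pi(\cdot\mid f_B)$. Suppose that the coset $f_B$ splits into $J$ cosets for the enlarged subspace. The event consists of $qJ$ of these, and a positive answer discloses one of them. Hence the expected loss of entropy is at most $h(p)+p\log(qJ)$, where $h$ is the binary entropy. The expected decrease of $\log|H_B|$ is $p\log J$. As $h(p)\le p\log(1/p)+2p$, the expected change of $\Psi$ is at most
\[
h(p)+p\log q\le p\,\big(2-\log(p/q)\big).
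\]
This is at most $-p\lambda\dim(B'/B)/2$ under Rule 1, and at most $0$ under Rule 2. Summing up to the end or the abort gives $0\le2T-(\lambda/2)\,\E b_1$.

An abort means that $b_1+b_2>b$. By Markov's inequality and Proposition~\ref{prop:second},
\[
\P(\text{abort})\le\P(b_1>\alpha b)+o(1)\le\frac{4T}{\alpha\lambda b}+o(1),
\]
and $\lambda b$ is of order $n^d$.

If there is no abort, the final posterior is $\delta$-dense on the quotient. Every unit vector belongs to some measurement, so Proposition~\ref{prop:one}(i), applied to the whole space $V/B$, gives
\[
\E_\mu\,\psi_f\psi_f^*\preceq2N^\varepsilon\,\frac{|B|}{N}\,I\preceq2N^{2\zeta/3-1}I .
\]
The output $\hat\rho$ is determined by the transcript. Its fidelity therefore has conditional mean at most $2N^{2\zeta/3-1}$, and reaches $N^{\zeta-1}$ with conditional probability at most $2N^{-\zeta/3}$.
\end{proof}

\begin{cor}\label{cor:main}
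For every fixed $d\ge3$, the sample complexity of learning phase states of degree $d$ with adaptive single-copy measurements is $\Theta(n^d)$.
\end{cor}

\begin{proof}
A procedure that identifies $f$ attains fidelity one, so Theorem~\ref{thm:main} gives the lower bound. The non-adaptive procedure of \cite{ABDY} identifies $f$ with high probability from $O(n^d)$ copies.
\end{proof}

\section{Prediction of second derivatives}\label{sec:second}

A second derivative contains only $O(n^{d-2})$ bits, so the entropy deficit is too coarse to limit the use of Rule 2. We show instead that the transcript says almost nothing about a second derivative while the first derivatives remain unpredictable. In this section $T\le n^d$, and
\[
L=10\gamma n^{d-1},\qquad r=\lceil25L/n\rceil .
\]
Our choice of constants gives $nb\le L/10$, $3L\le\lambda$ and $r\le\kappa/4$.

\subsection{The Case of Fixed Subspaces}

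Let $Q_B(\tau_t)$ be the probability of $\tau_t$ when the procedure is run on copies of $\rho_{f,B}$. It is a function of $f_B$, and $Q_V$ is the true likelihood. Put
\[
P_B(\tau_t)=\E_\pi[Q_V(\tau_t)\mid f_B],\qquad
R_{B',B''}(\tau_t)=\E_\pi[Q_{B'}(\tau_t)\mid f_{B''}].
\]
Thus $P_B$ is the true law of the transcript given $f_B$. For $B\subseteq B'$, let $\cA_{B,B'}(\tau_t)$ be the set of $f$ for which
\begin{equation}\label{eq:alive}
R_{B',B''}(\tau_s)\le2^{2\lambda\dim(B''/B)}\,Q_B(\tau_s)
\qquad\text{for all }s<t\text{ and all }B''\supsetneq B .
\end{equation}
Membership in this set depends only on $f_{B'}$, because averaging over $H_{B''}$ preserves invariance under $H_{B'}$.

Let $G$ be either $\PP$ or an event $\{D_uD_vf=\omega\}$. The map $D_uD_v$ is linear and takes values in a space of dimension at most $2n^{d-2}$. Hence $\pi(G\mid f_B)$ is either zero or at least $2^{-2n^{d-2}}\ge2^{-\lambda}$. Define
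\[
M_{B,B',G}(\tau_t)=\frac{\E_\pi\big[\one_{\cA_{B,B'}(\tau_t)}\,Q_{B'}(\tau_t)\ \big|\ f_B,\,G\big]}{Q_B(\tau_t)},
\]
with the value $0$ if $\pi(G\mid f_B)=0$.

\begin{prop}\label{prop:cover}
Fix $B\subseteq B'$ with $\dim B\le b$, a value of $f_B$, and $G$. If the transcript is drawn from $Q_B$, then with probability at least $1-2^{-5L}$, for all $t\le T$,
\begin{equation}\label{eq:cover}
M_{B,B',G}(\tau_t)\le4\min\big(2^{\dim(B'/B)},\,2N^\varepsilon\big)^r .
\end{equation}
\end{prop}

\begin{proof}
Assume $\pi(G\mid f_B)>0$, and write $M_t$ for the left side, so that $M_0=1$. The set $\cA=\cA_{B,B'}(\tau_{t+1})$ is determined by $\tau_t$ and is contained in $\cA_{B,B'}(\tau_t)$. Consider the measure
\[
\nu=\pi(\cdot\mid f_B)+\one_{\cA}\,\frac{Q_{B'}(\tau_t)}{Q_B(\tau_t)}\,\pi(\cdot\mid f_B,G).
\]
Its total mass $Z$ lies in $[1,1+M_t]$. Let $B''\supsetneq B$ and $j=\dim(B''/B)$. On any coset of $H_{B''}$ that meets $\cA$, the bound \eqref{eq:alive} holds at time $t$. So the marginal of $\nu$ on $f_{B''}$ is at most $1+2^\lambda2^{2\lambda j}\le2^{4\lambda j}$ times that of $\pi(\cdot\mid f_B)$. It follows that $\nu/Z$ is $\delta$-dense on the quotient.

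Apply Proposition~\ref{prop:one}(i) on $V/B$ to $\nu/Z$, the subspace $B'/B$ and the next measurement. By \eqref{eq:quot}, the numbers $p_z$ there are the conditional probabilities of the outcomes under $Q_B$. Since $\E_\pi[\rho_{f,B'}\mid f_B]=\rho_{f,B}$, the outcome $z$ gives
\[
1+M_{t+1}=Z\Lambda_z\le(1+M_t)\,\Lambda_z .
\]
We always have $\Lambda_z\le\min(2^{\dim(B'/B)},2N^\varepsilon)$. As $|V/B|\ge N^{1/2}$, we also have $\Lambda_z\le1+N^{-1/16}$ except with conditional probability at most $N^{-1/4}$. The probability of $r$ or more exceptional rounds is at most $(TN^{-1/4})^r\le N^{-r/5}\le2^{-5L}$. Finally, $2(1+N^{-1/16})^T\le4$.
\end{proof}

\subsection{The Case of Data-Dependent Subspaces}

The joint run of the procedure and the oracle is a path in a finite tree, which branches on outcomes, answers and disclosed derivatives. A \emph{checkpoint} is a node at which a question of Rule 2 is about to be asked. It determines a time $t$, a transcript $\tau_t$, a subspace $B$ with $\dim B\le b$, the value of $f_B$, and the event $G$ in question. Call $B'$ \emph{admissible} for $B$ if $B'\supseteq B$ and either $\dim B'\le b$ or $B'=V$. There are at most $N^b+1$ such subspaces.

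A checkpoint is \emph{regular} if the following conditions hold. They depend only on the node.
\begin{enumerate}
\item[(a)] The posterior probabilities of the questions already asked since the last positive answer (or since the start) sum to at most $n$.
\item[(b)] $M_{B,B',G}(\tau_t)\le4\cdot2^{r\dim(B'/B)}$ for all admissible $B'$.
\item[(c)] $M_{B,V,\PP}(\tau_t)\le2^{30\varepsilon L}$.
\end{enumerate}

\begin{prop}\label{prop:regular}
With probability $1-o(1)$, every checkpoint visited is regular, and at each of them $f\in\cA_{B,B'}(\tau_t)$ for all admissible $B'$.
\end{prop}

\begin{proof}
A run of questions with conditional success probabilities $p_1,p_2,\dots$ receives only negative answers until $\sum p_i>n$ with probability at most $e^{-n}$, because $1-p_i\le e^{-p_i}$. There are at most $b+1$ runs, which proves (a). For the rest we introduce three events.

\emph{The event $E_1$.} This is the event that, at every checkpoint visited,
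\begin{equation}\label{eq:E1}
R_{B',B''}(\tau_s)\le2^{(\lambda+L)j}P_B(\tau_s)
\end{equation}
for all $s\le t$, all admissible $B'$ and all $B''\supsetneq B$, where $j=\dim(B''/B)$.

Define the \emph{address} of a checkpoint as follows. For each earlier positive answer, list the rule, the time, and the new subspace (Rule 1) or the pair $(u,v)$ (Rule 2). Then append the data $(t,u,v,\omega)$ of the present question. The number of addresses is at most $N^{3(b+1)}2^{2n^{d-2}}\le2^{0.4L}$. The address, $\tau_t$ and $f_B$ together determine the checkpoint. Indeed, $f_B$ supplies the values in the listed questions and the disclosed derivatives, and every other earlier question had a negative answer, so the run can be replayed.

Let $S$ be the set of polynomials consistent with all disclosures on the path to a checkpoint, and put $P^S_{B''}=\E_\pi[\one_SQ_V(\tau_t)\mid f_{B''}]$. The probability of visiting the checkpoint with $f_{B''}=\beta$ is $\pi(f_{B''}=\beta)P^S_{B''}$. Since Rule 1 does not apply,
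\[
P^S_{B''}\le2^{\lambda j}P^S_B\le2^{\lambda j}P_B(\tau_t).
\]
A failure of \eqref{eq:E1} therefore implies
\[
P^S_{B''}<2^{-Lj}\,R_{B',B''}(\tau_s)\,\frac{P_B(\tau_t)}{P_B(\tau_s)} .
\]
For each value of $f_{B''}$, the sum of the right side over $\tau_t$ is at most $2^{-Lj}$. So for a fixed address and fixed $s,B',B''$, failure has probability at most $2^{-Lj}$. Hence
\[
\P(E_1^c)\le2^{0.4L}(T+1)(N^b+1)\sum_{j\ge1}N^j2^{-Lj}=o(1).
\]

\emph{The event $E_2$.} This is the event that, for all $B$ with $\dim B\le b$, all admissible $B'$, all $G$ and all $t$, the inequality $P_B(\tau_t)\le2^{3L}Q_B(\tau_t)$ implies \eqref{eq:cover}. A failure for fixed $B,B',G,t$ is determined by $(f_B,\tau_t)$. By a change of measure and Proposition~\ref{prop:cover}, it has probability at most $2^{3L}2^{-5L}$. There are at most $2^L$ choices, so $\P(E_2^c)=o(1)$.

\emph{The event $E_3$.} This is the event that, for all $B$ with $\dim B\le b$ and all $t$,
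\[
f\in\cA_{B,V}(\tau_t)\quad\text{implies}\quad P_B(\tau_t)\le2^LM_{B,V,\PP}(\tau_t)\,Q_B(\tau_t).
\]
Given $(f_B,\tau_t)$, the premise has probability exactly $M_{B,V,\PP}Q_B/P_B$. So each pair $(B,t)$ fails with probability at most $2^{-L}$, and $\P(E_3^c)=o(1)$.

Suppose that all three events hold, and consider a visited checkpoint. We show by induction on $s\le t$ that $P_B(\tau_s)\le2^{2L}Q_B(\tau_s)$ and that $f\in\cA_{B,B'}(\tau_s)$ for all admissible $B'$. This is trivial for $s=0$. Assume it for all times before $s$. Then \eqref{eq:E1} and $3L\le\lambda$ give $f\in\cA_{B,B'}(\tau_s)$. Since $\rho_{f,V}\preceq N\rho_{f,B}$, the ratio $P_B/Q_B$ grows by a factor of at most $N$ in one round, so $P_B(\tau_s)\le2^{3L}Q_B(\tau_s)$. By $E_2$,
\[
M_{B,V,\PP}(\tau_s)\le4(2N^\varepsilon)^r\le2^{30\varepsilon L}\le2^L,
\]
and $E_3$ completes the induction. At $s=t$, the event $E_2$ gives (b) and (c).
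\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
For a checkpoint $w$ with data $t,\tau_t,B,G$ and $f_B=\beta$, define the weight
\[
W(w)=\pi(f_B=\beta)\,\pi(G\mid f_B=\beta)\,Q_B(\tau_t).
\]
A checkpoint $w'$, with data $t',\tau_{t'},B',G',\beta'$, is an \emph{$a$-successor} of $w$ if:
\begin{itemize}
\item $w'$ is regular and lies below the positive answer at $w$, with no other positive answer to Rule 2 in between;
\item Rule 1 adds $a$ dimensions in between, so that $\dim(B'/B)=1+a$;
\item $\beta'\subseteq\cA_{B,B'}(\tau_t)$.
\end{itemize}
We claim that for regular $w$,
\begin{equation}\label{eq:succ}
\sum_{w'\text{ an $a$-successor of }w}W(w')\le2^{-\kappa/2+3an^{d-2}}\,W(w).
\end{equation}

There are at most $(T+1)(2N(T+1))^a$ choices for $t'$ and for the subspaces and times of the intermediate positive answers. Fix one, which also fixes $B'$. Given $\beta'$ and $\tau_{t'}$, the possible nodes $w'$ lie along a single run of negative answers. By (a) and Rule 2, the sum of $\pi(G'\mid f_{B'}=\beta')$ over them is at most $(n+1)2^{-\kappa}$. Next, the sum of $Q_{B'}(\tau_{t'})$ over the extensions of $\tau_t$ is $Q_{B'}(\tau_t)$. Finally, $\beta'$ is contained in $\beta\cap G\cap\cA_{B,B'}(\tau_t)$. The sum of $\pi(f_{B'}=\beta')Q_{B'}(\tau_t)$ over all such $\beta'$ is at most $M_{B,B',G}(\tau_t)W(w)$. By (b), the left side of \eqref{eq:succ} is at most
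\[
4(n+1)(T+1)\,2^{r-\kappa}\,\big(2N(T+1)2^r\big)^a\,W(w),
\]
which proves the claim because $r\le\kappa/4$.

The same count applies to regular checkpoints preceded by no positive answer to Rule 2 and having $\dim B=a$. In this case we sum over all cosets and all transcripts, and these sums equal one. The total weight of such checkpoints is thus at most $2^{-\kappa/2+3an^{d-2}}$.

Let $K=\lceil b/2\rceil$. Suppose that $b_2\ge b/2$, that $b_1\le\alpha b$, and that the conclusion of Proposition~\ref{prop:regular} holds. The first $K$ positive answers to Rule 2 then occur at regular checkpoints $w_1,\dots,w_K$. The subspace at $w_1$ has some dimension $a_0$, each $w_{i+1}$ is an $a_i$-successor of $w_i$, and $a_0+\dots+a_{K-1}\le\alpha b$. There are at most $2^{2b}$ such sequences $(a_i)$.

Moreover, $f\in\cA_{B,V}(\tau_t)$ at $w_K$. By (c), the probability of visiting a given regular $w_K$ with this property is at most
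\[
\pi(f_B=\beta)\,M_{B,V,\PP}(\tau_t)\,Q_B(\tau_t)\le2^{30\varepsilon L+2n^{d-2}}\,W(w_K).
\]
Summing over all chains with \eqref{eq:succ}, we find that the logarithm of the total probability is at most
\[
30\varepsilon L+2n^{d-2}+2b-\frac{K\kappa}{2}+3\alpha bn^{d-2}
=\Big(300\varepsilon+3\alpha-\frac{\eta_0}{4}+o(1)\Big)\gamma n^{d-1}.
\]
Since $300\varepsilon+3\alpha\le0.15\,\eta_0$, this tends to $-\infty$.
\end{proof}

\section{Discussion}\label{sec:disc}

Together with \cite{ABDY,BEGMS}, Theorem~\ref{thm:main} determines the adaptive single-copy sample complexity of phase states in every fixed degree. The proof also indicates why degree two is special. There, a second derivative is a single bit and can be guessed at constant cost. From degree three on, it contains at least of order $n$ bits.

Several questions remain. We do not know how many copies must be measured jointly to reach $O(n^{d-1})$, nor whether two suffice for $d=3$. The tradeoff with a small quantum memory, studied for stabilizer states in \cite{AS}, is not addressed here. Our theorem also does not cover quantum examples $N^{-1/2}\sum_x|x,f(x)\rangle$, which contain a phase reference in addition to $\psi_f$. Finally, we have not optimized the constants, and it would be interesting to let $d$ grow with $n$.

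\section{Proofs and computations}\label{sec:proofs}

\subsection{Independence of evaluation functionals}

We identify subsets of a finite set $A$ with vectors in $\F^A$. For a tuple $y=(y_i)_{i\in A}$ and $J\subseteq A$, we write $y_J=\sum_{i\in J}y_i$.

Let $|A|\le4$ and $1\le e\le d-1$, with $e\ge2$ if $|A|>2$. Let $\JJ_A$ be a proper subspace of $\F^A$ that contains no set of size two, and let $\KK=\JJ_A^\perp$. For $y\in(\F^m)^A$ and $I\in\KK$, define
\[
L_{y,I}(q)=\sum_{i\in I}q(y_i)
\]
on polynomials $q$ of degree at most $e$ on $\F^m$. This is linear in both $I$ and $q$. A set of tuples is \emph{independent} if the functionals $L_{y,I}$, with $y$ in the set and $I$ in a basis of $\KK$, are linearly independent.

\begin{prop}\label{prop:indep}
Let $\YY\subseteq(\F^m)^A$ consist of $R$ tuples, with $R$ large in terms of $d$. Suppose that $y\mapsto y_J$ is constant on $\YY$ for $J\in\JJ_A$ and injective on $\YY$ for $J\notin\JJ_A$. Then $\YY$ has an independent subset of size at least $\frac14\binom{m'}{e}$, where $m'=\lfloor(\log R)/10\rfloor$.
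\end{prop}

\begin{proof}
Take a maximal independent subset, of size $s$. Its functionals span a space $\mathcal{U}$ of dimension at most $4s$. By maximality, each $y\in\YY$ has a nonzero $I\in\KK$ with $L_{y,I}\in\mathcal{U}$. One $I$ serves a set $\YY_0$ of $R_0\ge R/15$ tuples. It suffices to show that the $L_{y,I}$ with $y\in\YY_0$ span a space of dimension at least $\binom{m'}{e}$.

Let $h:\F^m\to\F^{m'}$ be a uniformly random linear map, acting on tuples entrywise. Regard $h(y)$ as a list of $m'$ vectors of $\F^A$. For distinct $y,y'\in\YY_0$, we have $y_J=y'_J$ exactly when $J\in\JJ_A$. Hence $h(y)-h(y')$ is uniform on $\KK^{m'}$. In particular, $h(\YY_0)$ lies in a coset $\mathcal{W}$ of $\KK^{m'}$, of size $M\le2^{4m'}\le R^{2/5}$. For some $h$, the number of ordered pairs with $h(y)=h(y')$ is at most $R_0+R_0^2/M$. By Cauchy--Schwarz,
\[
|h(\YY_0)|\ge\frac{M}{1+M/R_0}>(1-2^{-e})M .
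\]
A nonzero polynomial function of degree at most $e$ on $\mathcal{W}$ is nonzero on at least a fraction $2^{-e}$ of $\mathcal{W}$. It is therefore nonzero somewhere on $h(\YY_0)$.

Next, there are $I_1,\dots,I_e\in\KK$ with $|I\cap I_1\cap\dots\cap I_e|$ odd. To see this, note that $I\in\KK$, and that the members of $\KK$ separate the elements of $A$ because $\JJ_A$ contains no pair. If some member of $\KK$ meets $I$ in an odd number of elements, take every $I_l$ equal to it. This covers $|I|\le3$. Otherwise $|I|=4$ and $e\ge2$, and separation gives two members of $\KK$ that split $I$ into two pairs in different ways. They have exactly one element of $I$ in common. Take $I_1$ equal to the first and the remaining $I_l$ equal to the second.

Now let $q$ be a nonzero sum of multilinear monomials of degree exactly $e$ on $\F^{m'}$, and let $j_1,\dots,j_e$ be the variables of one of its monomials. Differentiate the function $y\mapsto\sum_{i\in I}q(y_i)$ on $\mathcal{W}$ in $e$ directions, the $l$-th of which flips coordinate $j_l$ of $y_i$ for all $i\in I_l$. The result is the constant $|I\cap I_1\cap\dots\cap I_e|\bmod2=1$. So the function is nonzero, and $L_{y,I}(q\circ h)\ne0$ for some $y\in\YY_0$. These polynomials $q$, together with zero, form a space of dimension $\binom{m'}{e}$, which gives the claim.
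\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment}}

\begin{proof}
Fix $\theta\in(0,1/2)$ and let $m=\lfloor\theta n\rfloor$. We take $\delta\le1/2$ small in terms of $\theta$ and $d$. Assume that $\mu$ is $\delta$-dense and, when $k=4$, also $\delta$-flat. Norms of functions are taken under $\mu$.

A \emph{family} is a nonempty set of the form
\[
\XX=\{x\in V^k\text{ with distinct entries}:\ x_J=a_J\text{ for all }J\in\JJ\},
\]
where $\JJ$ is a subspace of $\F^k$ and the $a_J$ are fixed vectors. Its \emph{rank} is $k-\dim\JJ$. Let $\Gamma(\XX)$ be the supremum of $\|F_c\|_4$ over unit vectors $c$ supported on $\XX$. In rank zero, $\Gamma(\XX)=1$.

Let $\XX$ have positive rank, and let $\Gamma'\ge1$ bound $\Gamma$ on all families of smaller rank. Apart from one case that is treated directly, we show that
\begin{equation}\label{eq:step}
\Gamma(\XX)\le2^{7m}\,\Gamma' .
\end{equation}

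\emph{Step 1: perturbations.} Put $i\ne j$ in the same \emph{cluster} if $\{i,j\}\in\JJ$. Let $B$ be the span of the fixed differences $x_i+x_j$ within clusters, so that $\dim B\le3$. We choose an integer $e$, a polynomial $\ell$ of degree $d-e-1$, and a set $A$ of representatives of distinct clusters, such that
\begin{equation}\label{eq:pert}
\chi_x(f+\ell g)=\chi_x(f)\,(-1)^{\sum_{i\in A}g(x_i)}
\end{equation}
for all $x\in\XX$ and all $g$ of degree at most $e+1$ on $V/B$.
\begin{enumerate}
\item[(1)] \emph{Some cluster has odd size.} Take $\ell=1$ and $e=d-1$, and let $A$ represent the odd clusters. Then $|A|\in\{2,4\}$.
\item[(2)] \emph{All clusters have even size and nonzero sum.} The sum of the $x_i$ over an even cluster is constant on $\XX$. As the rank is positive, some $\{i\}$ is not in $\JJ$. Take a linear form $\ell$ equal to $1$ on the sum of the cluster of $i$, and $e=d-2$. Let $A\ni i$ represent the clusters on whose sum $\ell$ equals $1$. Then $|A|\le2$, and every $\chi_x$ with $x\in\XX$ is a function of $f_B$.
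\item[(3)] \emph{There is one cluster, of size four and with sum zero.} Since entries are distinct, this is the only remaining case. Here $B=\langle u,v\rangle$ is a plane and $\chi_x(f)=(-1)^{D_uD_vf(x_1)}$. Take $A=\{1\}$ and $e=d-3$, and let $\ell$ be the product of two linear forms dual to $u,v$.
\end{enumerate}

The exceptional case is (3) with $d=3$. There, \eqref{eq:pert} with affine $g$ shows that characters belonging to different cosets of $B$ are orthogonal under $\pi$. For a unit vector $c$ we get $\E_\pi F_c^2\le4$, while $F_c^2\le N$. By flatness, $\E_\mu F_c^4\le4N^{3/2}$, so
\begin{equation}\label{eq:base}
\Gamma(\XX)\le2N^{3/8}.
\end{equation}

In all other cases, $A$, $e$ and $\JJ_A=\JJ\cap\F^A$ satisfy the assumptions made before Proposition~\ref{prop:indep}. Also, the law of $(\chi_x)_{x\in\XX}$ under $\mu$ is at most $2^{3\delta n^{e+1}}$ times its law under $\pi$. This follows from density for the subspace $V$ in case (1), from density for $B$ in case (2), and from flatness in case (3).

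Call $J\subseteq A$ \emph{free} if $J\notin\JJ_A$. There are between $1$ and $15$ free sets. Fixing a free sum $x_J$ modulo $B$ confines $x$ to at most $8$ families of smaller rank.

\emph{Step 2: hashing.} Let $c$ be a unit vector supported on $\XX$. Call a value of a free sum modulo $B$ \emph{popular} if the sum of $c_x^2$ over the tuples that take it exceeds $2^{-m}$. Write $c=c^0+c^1$, where $c^0$ is the restriction of $c$ to tuples with some popular value. These tuples are covered by at most $120\cdot2^m$ families of smaller rank, so $\|F_{c^0}\|_4\le120\cdot2^m\Gamma'$.

For $S\subseteq\XX$, let $\wt(S)=\sum_{x\in S}(c^1_x)^2$ and $F^S=\sum_{x\in S}c^1_x\chi_x$. A random linear surjection $h:V/B\to\F^m$ identifies two given distinct points with probability at most $2^{-m}$. We can therefore fix $h$ with
\begin{equation}\label{eq:hash}
\sum_{J\text{ free}}\ \sum_{z\in\F^m}\wt\{x:h(x_J)=z\}^2\le30\cdot2^{-m}.
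\end{equation}
Choose coordinates $(y,t)$ on $V/B$ in which $h(y,t)=y$, and write $x_i+B=(y_i,t_i)$. The \emph{cell} of $x$ is $y=(y_i)_{i\in A}$. There are at most $2^{4m}$ cells.

Let $F^y$ be the part of $F_{c^1}$ that comes from the cell $y$. Split it further as $F^y=\sum_tF^{y,t}$ according to $t=(t_i)_{i\in A}$, and put $\mathcal{E}=\sum_{y,t}(F^{y,t})^2$. In $F^{y,t}$ every free sum is fixed modulo $B$, so $\|F^{y,t}\|_4^2$ is at most $64\Gamma'^2$ times the weight of its tuples. By the triangle inequality in $L^2$, we have $\|\sqrt{\mathcal{E}}\|_4\le8\Gamma'$.

\emph{Step 3: large cells.} Call a cell \emph{large} if $(F^y)^2>2^{5m}\mathcal{E}$. We claim that, under $\pi$, a given independent set of $s$ cells consists entirely of large cells with probability at most $2^{-5ms}$.

Fix $f$ and replace it by $f+\ell g$, where
\[
g(y,t)=\sum_jt^{(j)}q_j(y),
\]
the $t^{(j)}$ are the coordinates of $t$, and the $q_j$ are independent uniform polynomials of degree at most $e$. This operation preserves $\pi$. By \eqref{eq:pert} it changes only the sign of each $F^{y,t}$, so it preserves $\mathcal{E}$.

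In each cell, fix a value $\bar t$ of $t$ that occurs. If $t$ also occurs in that cell, then the set $I_j(t)=\{i\in A:t_i^{(j)}\ne\bar t_i^{(j)}\}$ belongs to $\KK$, because $t_J=\bar t_J$ for $J\in\JJ_A$. Up to sign, the new value of $F^y$ is
\[
\sum_tF^{y,t}(f)\,(-1)^{\sum_jL_{y,I_j(t)}(q_j)} .
\]
For cells in an independent set, the linear forms $I\mapsto L_{y,I}(q_j)$ on $\KK$ are uniform and jointly independent. So the displayed sums are independent across these cells, and within a cell the signs for different $t$ are orthogonal. Each sum has mean square at most $\mathcal{E}$, and Markov's inequality proves the claim.

Let $R=\lceil2^{m/100}\rceil$, and let $s$ be the bound of Proposition~\ref{prop:indep}, rounded up. Let $\Omega$ be the event that some independent set of $s$ cells consists of large cells. A union bound gives $\pi(\Omega)\le2^{4ms}2^{-5ms}$. Now $ms$ is at least a constant, depending on $\theta$ and $d$, times $n^{e+1}$, and $e+1\ge2$. For small enough $\delta$ we obtain
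\[
\mu(\Omega)\le2^{3\delta n^{e+1}-ms}\le N^{-8}.
\]
As $|F_{c^1}|\le N^2$, it follows that $\|\one_\Omega F_{c^1}\|_4\le1$.

\emph{Step 4: covering the large cells.} Suppose $f\notin\Omega$. Take a maximal set of large cells on which every free sum $y_J$ is injective. By Proposition~\ref{prop:indep}, it has fewer than $R$ members. Let $Z_J$ be the set of values of $y_J$ on it. By maximality, every large cell belongs to
\[
\mathcal{D}=\{y:\ y_J\in Z_J\text{ for some free }J\}.
\]
The cells outside $\mathcal{D}$ contribute at most $2^{4m}2^{5m/2}\sqrt{\mathcal{E}}$ to $|F_{c^1}|$.

Call $S\subseteq\XX$ a \emph{slice} if it is defined by prescribing $y_J$ for a nonempty collection of free sets $J$. Expanding
\[
\one_{\mathcal{D}}=1-\prod_{J\text{ free}}\Big(1-\sum_{z\in Z_J}\one_{y_J=z}\Big)
\]
shows that the cells of $\mathcal{D}$ contribute at most $R^{15}\max_S|F^S|$, the maximum being over all slices. The set of all slices does not depend on $f$. For a given collection of free sets, the slices refine one of the partitions in \eqref{eq:hash}. Hence
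\[
\E_\mu\max_S|F^S|^4\le\Gamma(\XX)^4\sum_S\wt(S)^2\le2^{15}\cdot30\cdot2^{-m}\,\Gamma(\XX)^4\le2^{20-m}\,\Gamma(\XX)^4 .
\]

Collecting the four contributions and taking the supremum over $c$, we get
\[
\Gamma(\XX)\le120\cdot2^m\Gamma'+1+8\cdot2^{13m/2}\Gamma'+R^{15}2^{5-m/4}\,\Gamma(\XX).
\]
The last coefficient is at most $1/2$ and $\Gamma(\XX)$ is finite, so \eqref{eq:step} follows.

The set of all tuples with distinct entries is a family of rank $k$. For $k=2$, case (3) never occurs, and $\Gamma\le N^{14\theta}$. Taking $\theta\le\varepsilon/14$ proves (i). For $k=4$, \eqref{eq:step} and \eqref{eq:base} give $\Gamma\le2N^{3/8+28\theta}$. Taking $\theta=10^{-4}$, and letting $\eta$ be the corresponding $\delta$, proves (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}

\begin{proof}
Put $\hat\mu(x)=\E_\mu\chi_x$ for tuples with distinct entries. For $c=\hat\mu$ we have $\|c\|_2^2=\E_\mu F_c\le\|F_c\|_{L^4(\mu)}$. By Proposition~\ref{prop:moment}, $\|\hat\mu\|_2$ is thus at most $N^\varepsilon$ for pairs in case (i), and at most $N^{2/5}$ for pairs and for quadruples in case (ii).

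Let $\xi_z=\varphi_z/\|\varphi_z\|$. Then $\sum_zp_z\xi_z\xi_z^*=I/N$, so every matrix $\Delta$ satisfies
\begin{equation}\label{eq:design}
\sum_zp_z\|\Delta\xi_z\|^2=\|\Delta\|_{\rm HS}^2/N .
\end{equation}

(i) Write $N\,\E_\mu\rho_{f,B}=I+\Delta$. The nonzero entries of $\Delta$ are among the $\hat\mu(x,y)$, so $\|\Delta\|_{\rm HS}\le N^\varepsilon$. Hence $\Lambda_z=1+\langle\xi_z,\Delta\xi_z\rangle\le2N^\varepsilon$. Also $\Lambda_z\le|B|$, because $N\rho_{f,B}\preceq|B|I$. By \eqref{eq:design} and Markov's inequality, the outcomes with $\Lambda_z>1+N^{-1/8}$ have total probability at most $N^{2\varepsilon-3/4}\le N^{-1/2}$.

(ii) We extend the second-moment computation of \cite{ABDY} from $\pi$ to $\mu$. The outcome $z$ has probability $p_z(1+X_z(f))$, where
\[
X_z(f)=\sum_{x_1\ne x_2}\overline{\xi_z(x_1)}\,\xi_z(x_2)\,(-1)^{f(x_1)+f(x_2)},
\qquad\sum_zp_zX_z(f)=0 .
\]
The mutual information is at most the mean Kullback--Leibler divergence of the outcome law from $(p_z)$. By Jensen's inequality, it is therefore at most
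\[
\log\Big(1+\sum_zp_z\,\E_\mu X_z^2\Big).
\]
Expand $\E_\mu X_z^2$ as a sum over $x_1\ne x_2$ and $x_3\ne x_4$. There are three kinds of terms.

The terms with $\{x_1,x_2\}=\{x_3,x_4\}$ contribute at most $2$.

Next, the two pairs can share exactly one point in four ways. Let $\Delta$ now be the real symmetric matrix with zero diagonal and entries $\hat\mu(x,x')$. Summing first over the shared point, we see that each way contributes
\[
\sum_{x\ne x'}a(x)\,a'(x')\,\Delta(x,x')\Big(\sum_yw(y)-w(x)-w(x')\Big),
\]
where $a,a'\in\{\xi_z,\overline{\xi_z}\}$ and $|w|=|\xi_z|^2$. Each of the three resulting sums has absolute value at most $\|\Delta\xi_z\|$. By \eqref{eq:design}, these terms contribute at most $12N^{2/5-1/2}$ on average over $z$.

Finally, consider the terms with four distinct points. After averaging over $z$, their coefficients are entries of $\sigma=\sum_zp_z(\xi_z\xi_z^*)^{\otimes2}$. This matrix is positive semidefinite, has trace one, and satisfies $\sigma\preceq\sum_zp_z\xi_z\xi_z^*\otimes I=I/N$. So $\|\sigma\|_{\rm HS}\le N^{-1/2}$, and by Cauchy--Schwarz these terms contribute at most $N^{2/5-1/2}$.

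The mutual information is thus at most $\log(3+13N^{-1/10})\le2$.
\end{proof}

\end{document}
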